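\documentclass[letterpaper]{jpsj3}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\br}{\mathbf{r}}

\title{Continuous Singular Value Decomposition of the Critical Ising Snapshot: Exact Scaling Form of the Components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abst{
We determine the correlator of individual components in the singular value decomposition (SVD) of an $L\times L$ snapshot of the critical 2D Ising model. For $1\ll j\ll L$, we prove that the autocorrelation of the $j$-th singular vector at distance $l$ converges to $\Psi(jl/L)$ for all but a vanishing fraction of the indices. The function $\Psi$ is fixed by a scale-invariant Dyson equation with no adjustable parameter. It has a cusp $1-c_0r^{3/4}$ at short distance and a negative algebraic tail $-c_\infty r^{-11/8}$ at long distance. Thus the SVD index is an inverse length, as Matsueda proposed, but the components are not exponentially damped correlators. The Mellin transform of $\Psi$ gives back the critical spin correlator, including its amplitude, without a regulator.
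}

\begin{document}
\maketitle

\section{Introduction}

The singular value decomposition (SVD) sorts the patterns in a spin configuration from coarse to fine. For this reason it has been studied as a classical counterpart of entanglement and holographic renormalization~\cite{Matsueda1}. In the critical 2D Ising model, simulations and a self-averaging argument give the spectrum $\lambda_j\propto j^{\eta-1}$ with $\eta=1/4$~\cite{Imura,Lee}. More recent works treat snapshots and related fields as correlated random matrices~\cite{SSM,OSM,SM}. They describe the eigenvalue density by a momentum-resolved Dyson equation, which is a theorem for stationary fields built from independent variables~\cite{BMP,PP}. A scaling analysis of the spectral tail in this equation is given in Ref.~\cite{SM}.

The renormalization picture, however, is a statement about the singular \emph{vectors}, and there are two conflicting proposals for them. The self-averaging argument replaces the snapshot density matrix by its mean, whose eigenvectors are plane waves~\cite{Imura}. Matsueda introduced a continuous SVD with an index $z$ and proposed, on phenomenological grounds, that the component at $z$ has the correlator $e^{-zl}/(zl)^{\eta'}$ with a fitting parameter $\eta'$~\cite{Matsueda2}. In that picture $z$ is an inverse correlation length. Rigorous results on individual eigenvectors exist for mean-field random matrices with a bounded self-energy~\cite{CES,ER,EHR}. They do not cover the critical snapshot, whose self-energy is unbounded and whose entries are non-Gaussian on all scales.

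In this paper we compute the correlator of the components for the Ising model itself, with no Gaussian or self-averaging assumption. We will find that a typical component of a single snapshot has a deterministic correlator depending only on $zl$, and that neither proposal gives its form. The derivation has three parts. A martingale decomposition reduces the snapshot to independent blocks. An equation for two resolvents then controls individual singular vectors. Finally, scale invariance yields the asymptotic forms exactly.

\section{Formulation}

\subsection{SVD Components at the Critical Point}

We consider the nearest-neighbor Ising ferromagnet on $\mathbb{Z}^2$ at $T_c$ and zero field, and write $\E$ for the average in its unique Gibbs state. The snapshot is $M(x,y)=\sigma_{(x,y)}$ with $1\le x,y\le L$. Its SVD and the correlator of the $j$-th component are
\begin{equation}
M(x,y)=\sum_{j=1}^{L}U_j(x)\sqrt{\lambda_j}\,V_j(y),\qquad R_j(l)=\sum_xU_j(x)U_j(x+l).
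\end{equation}
Here $\lambda_1\ge\lambda_2\ge\cdots$, and the real unit vectors $U_j$ are extended by zero. The choice of basis at degenerate singular values is immaterial.

Besides the Markov property, monotonicity in the boundary spins, and continuity of the state as $T\downarrow T_c$~\cite{FV}, we use three known facts.
\begin{itemize}
\item[(A)] $C(\br)=\E\sigma_0\sigma_\br\sim A|\br|^{-\eta}$ as $|\br|\to\infty$, uniformly in the direction~\cite{Pinson,CHI}.
\item[(B)] The magnetization at the center of a box of radius $d$ with plus boundary spins is $O(d^{-\eta/2})$~\cite{CHI}.
\item[(C)] For $T>T_c$, the Fourier transform of the two-point function is nonincreasing in each of $|p_1|$ and $|p_2|$ on $[-\pi,\pi]^2$~\cite{ADC}.
\end{itemize}

Put $a=(1-\eta)/2=3/8$ and consider, for $t>0$,
\begin{equation}
\frac1{u(t)}=t+\int_0^\infty w(q)\,u(q^at)\,dq,\qquad w(q)=\frac{2q^a}{(1+q^2)^{1/2+a}}. \label{u}
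\end{equation}
We will show that this equation has a unique positive solution, and that $u(t)=\int\nu(s)\,ds/(t+is)$ for an even, strictly positive probability density $\nu$. From $\nu$ we define a finite number $\gamma$, a probability density $P$, and its Fourier transform:
\begin{equation}
\gamma=\frac2\pi\int_0^\infty s^{1/a}\nu(s)\,ds,\quad
P(p)=\frac a\pi|\gamma p|^a\,\nu(|\gamma p|^a),\quad
\Psi(r)=\int P(p)\cos(pr)\,dp. \label{Psi}
\end{equation}

\medskip\noindent\textbf{Theorem.} \emph{Let $n\to\infty$ and $L/n\to\infty$, at arbitrary rates. For every fixed $r_0>0$,}
\begin{equation}
\frac1n\sum_{n<j\le2n}\E\max_{|l|\le r_0L/n}\left|R_j(l)-\Psi\!\left(\frac{jl}{L}\right)\right|\longrightarrow0. \label{main}
\end{equation}
\emph{The scaling function satisfies}
\begin{equation}
1-\Psi(r)\sim c_0\,r^{3/4}\quad(r\downarrow0),\qquad \Psi(r)\sim-c_\infty\,r^{-11/8}\quad(r\to\infty), \label{asym}
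\end{equation}
\emph{with the positive constants}
\begin{equation}
c_0=\frac{\pi\gamma^{-2a}}{\Gamma(1+2a)\sin\pi a},\quad
c_\infty=\frac{2au_0\gamma^a}{\pi^2}\Gamma(1+a)\sin\frac{\pi a}2,\quad
u_0^2=\frac{\Gamma(\frac12+a)}{\Gamma(\frac{1+a}2)\Gamma(\frac a2)}. \label{const}
\end{equation}

The absolute value in Eq.~(\ref{main}) is taken before any average. The statement therefore concerns individual components of one snapshot. The rest of this section is its proof.

\subsection{Continuous Limit of the Spin Correlator}

Let $b=L/n$. Unless stated otherwise, limits refer to $n,b\to\infty$. We normalize the snapshot as
\begin{equation}
X=\frac{M}{\sqrt{\kappa Lb^{2a}}},\qquad \kappa=2^{1-\eta}A\,\frac{\Gamma(1-\eta/2)}{\Gamma(\eta/2)},
\end{equation}
and denote its singular values by $s_j$. The letter $c$ stands for positive constants independent of $n$ and $b$.

Let $\tau=n^{-1}\Tr$. For $|k|\le\pi b$, let $e_k(x)=L^{-1/2}e^{ikx/b}$, and define
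\begin{equation}
\hat S(k)=\langle e_k,Se_k\rangle,\qquad \Op(\varphi)=n\int\varphi(k)\,e_ke_k^*\,\frac{dk}{2\pi}.
\end{equation}
The matrix $\Op(\varphi)$ is Toeplitz. The map $\Op$ preserves positivity, $\Op(1)=1$, and $\tau(\Op(\varphi)S)=\int\varphi\hat S\,dk/2\pi$. The function $\widehat{\Op(\varphi)}$ is the periodic convolution of $\varphi$ with the Fej\'er kernel, a probability density bounded by $\pi/(2nk^2)$. Functions of $k$ are extended by zero to $\mathbb R$, and weak convergence means weak-$*$ convergence in $L^\infty(\mathbb R)$.

Besides the operator norm $\|\cdot\|$ and the unnormalized Hilbert--Schmidt norm $\|\cdot\|_\HS$, we use
\[
\|W\|_p=(\E\tau|W|^p)^{1/p},\qquad \|W\|_*=\inf_{W=W'+W''}\left(\|W'\|_2+\|W''\|_4\right)
\]
for random matrices. We also write $\|S\|_\circ$ for the mean of the $n$ largest singular values of $S$. It is at most $(\tau|S|^p)^{1/p}$ for every $p\ge1$. The H\"older and von Neumann trace inequalities give, for deterministic $S$,
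\begin{gather}
\E\|W\|_\circ\le\|W\|_*,\qquad \|\E\,W_1SW_2^T\|_\circ\le\|S\|\,\|W_1\|_*\|W_2\|_*, \label{holder}\\
|\tau(SS')|\le\max(\|S'\|,\tau|S'|)\,\|S\|_\circ. \label{dual}
\end{gather}
In particular, $\|S\|_\circ\to0$ implies $\hat S\to0$ in $L^1_{\rm loc}$.

Next we examine the covariance. By (C) and Helly's selection principle, the spectral measure of $C$ at $T_c$ has, off the two axes, a density that is monotone in each $|p_i|$. The axes carry no mass because $C(l,0)\to0$. Hence
\[
b^\eta C(\br)=\kappa\iint K_b(k,q)\,e^{i(kr_1+qr_2)/b}\,\frac{dk\,dq}{2\pi}
\]
with a symmetric kernel $K_b\ge0$ that is even and nonincreasing in each of $|k|,|q|$. Writing $K_bf(k)=\int K_b(k,q)f(q)dq$ and $\Sigma_b=K_b1$, we obtain
\begin{equation}
\E XSX^T=\E X^TSX=\Op(K_b\hat S). \label{self}
\end{equation}

Testing against smooth functions and using (A) shows that $K_b$ and $\Sigma_b$ converge vaguely, as measures, to
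\begin{equation}
K(k,q)=(k^2+q^2)^{-1/2-a},\qquad \Sigma(k)=\Sigma_1|k|^{-2a},\qquad \Sigma_1=\frac{\pi A}{\kappa\Gamma(\eta)\cos(\pi\eta/2)}. \label{K}
\end{equation}
The duplication and reflection formulas give $\Sigma_1=\sqrt\pi\,\Gamma(a)/\Gamma(\frac12+a)$, so that $\Sigma=K1$. A monotone function lies between its averages over the two adjacent small boxes. The convergence is therefore pointwise for $k,q\ne0$. By Scheff\'e's lemma, $K_b(k,\cdot)\to K(k,\cdot)$ in $L^1$ for each $k\neq0$, and $\Sigma_b\to\Sigma$ in $L^1_{\rm loc}$. Consequently, for uniformly bounded $f_b$,
\begin{equation}
f_b\to f\ \text{weakly}\quad\Longrightarrow\quad K_bf_b\to Kf\ \text{pointwise for $k\ne0$ and in }L^1_{\rm loc}, \label{compact}
\end{equation}
and $K_bf_b$ is uniformly bounded on $|k|\ge1$.

\subsection{Reduction to Independent Blocks}

If $W=\sum_\alpha W_\alpha$ is a sum of independent centered real matrices, then
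\begin{equation}
\E\Tr(WW^T)^2\le\Tr(\E WW^T)^2+2\Tr(\E W^TW)^2+\sum_\alpha\E\|W_\alpha\|_\HS^4. \label{four}
\end{equation}
Indeed, only paired indices contribute, and the crossing pairing obeys $\Tr(W_\alpha W_\beta^T)^2\le\Tr\,W_\alpha^TW_\alpha W_\beta^TW_\beta$. For an $N\times N$ array of independent centered blocks with Hilbert--Schmidt norms at most $\xi$, the right side is at most $4N^3\xi^4$.

Let $\mathbb G_m$ be the grid of sites with at least one coordinate divisible by $2^m$. Let $h_m(\br)$ be the conditional mean of $\sigma_\br$ given the spins on $\mathbb G_m$, so that $h_0=\sigma$. It is an increasing function of the spins around the cell containing $\br$. With $\ell_m(\br)=1+{\rm dist}(\br,\mathbb G_m)$, (B) gives the deterministic bounds
\begin{equation}
|h_m|\le c\,\ell_m^{-\eta/2},\qquad\sum_{\br\in\text{cell}}\ell_m(\br)^{-\eta}\le c\,2^{m(2-\eta)}. \label{cell}
\end{equation}
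Let $X_m$ be the matrix $h_m$, restricted and normalized as $X$ is. Given the spins on $\mathbb G_{m+1}$, the difference $h_m-h_{m+1}$ is centered and independent from cell to cell. Equations~(\ref{four}) and (\ref{cell}) yield $\|X_m-X_{m+1}\|_4^4\le c(2^m/b)^{1-2\eta}$ for $2^m\le b$.

Fix $0<\epsilon<1$, and choose $m_0$ with $2^{m_0}\le\epsilon b<2^{m_0+1}$. Since $\eta<1/2$, summing over $m<m_0$ gives
\begin{equation}
\|X-X_{m_0}\|_4^4\le c\,\epsilon^{1-2\eta},\qquad\|X_{m_0}\|_2^2\le c\,\epsilon^{-\eta}. \label{UV}
\end{equation}
Here and below $c$ is independent of $\epsilon$, while $c_\epsilon$ may depend on it. In particular $\|X\|_*\le c$. By Weyl's inequality, the number $\mathcal N(s)$ of singular values above $s$ satisfies
\begin{equation}
\E\mathcal N(s)/n\le c(s^{-2}+s^{-4}). \label{count}
\end{equation}

Now choose $B=2^{m_1}$ with $b\epsilon^{-5}\le B<2b\epsilon^{-5}$, and put $N=\lfloor L/B\rfloor$. Let $\sigma^+$ be the Ising field with all spins on $\mathbb G_{m_1}$ fixed to $+1$, coupled so that $\sigma^+\ge\sigma$. Let $h^+$ be the function $h_{m_0}$ evaluated on $\sigma^+$. Then $h^+\ge h_{m_0}$, $\E h_{m_0}=0$, and $\E h^+=\E\sigma^+\le c\,\ell_{m_1}^{-\eta/2}$. Therefore
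\begin{equation}
\E(h^+-h_{m_0})^2\le c\,\ell_{m_0}^{-\eta/2}\ell_{m_1}^{-\eta/2}. \label{couple}
\end{equation}

Define $Z$ to be $h^+-\E h^+$ on $[1,NB]^2$ and zero elsewhere, normalized as $X$ is. It consists of $N^2$ independent copies of a centered $B\times B$ block $Y$. We sum Eq.~(\ref{couple}) with the Cauchy--Schwarz inequality and Eq.~(\ref{cell}). Its contribution to $\|X_{m_0}-Z\|_2^2$ is at most $c(b^2/2^{m_0}B)^{\eta/2}$. The mean $\E h^+$ contributes at most $c(b/B)^\eta$, and the leftover strips at most $c\epsilon^{-\eta}/N$. Thus, for large $n$ and $b$,
\begin{equation}
\|X_{m_0}-Z\|_2^2\le c\,\epsilon^{2\eta},\qquad\|Y\|_\HS^2\le c_\epsilon/N. \label{IR}
\end{equation}
Together with Eq.~(\ref{UV}), this makes $\|X-Z\|_*$ arbitrarily small for small $\epsilon$.

We also need to know that the leading singular vectors do not escape to large momenta. With $Q=\Op(1_{|k|>\Lambda})$, we claim
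\begin{equation}
\lim_{\Lambda\to\infty}\limsup\|Q^{1/2}X\|_*=0. \label{tight0}
\end{equation}
First, split $\E XX^T=\Op(\Sigma_b)$ at $|k|=\Lambda/2$. The outer part has norm at most $\Sigma_b(\Lambda/2)$. The inner part, multiplied by $Q$, has normalized trace tending to zero by the Fej\'er bound. Second, split $\E X^TQX=\Op(K_b\hat Q)$ at $|k|=\Lambda^a$. The outer part has norm at most $\Sigma_b(\Lambda^a)$. By Eq.~(\ref{compact}), the inner part has limiting normalized trace at most $c\Lambda^{-a}$. Hence the row and column covariances of $Q^{1/2}X$ are small in $\|\cdot\|_\circ$ for large $\Lambda$.

By Jensen's inequality, the same holds for $Q^{1/2}X_{m_0}$. Equation~(\ref{IR}) then shows that $W=Q^{1/2}Z$ satisfies $\|\E WW^T\|_\circ,\|\E W^TW\|_\circ\le\delta=c\epsilon^{2\eta}$, once $\Lambda$ and then $n,b$ are large. Let $E_1,E_2$ project on the eigenvalues above $\delta$ of these two matrices. Their ranks are less than $n$. Thus $W''=(1-E_1)W(1-E_2)$ satisfies $\|W-W''\|_2^2\le2\delta$. Its covariances have norm at most $\delta$ and normalized trace at most $c\epsilon^{-\eta}$. Equation~(\ref{four}) gives $\|W''\|_4^4\le c\epsilon^\eta+c_\epsilon/n$. Letting $\epsilon\to0$ proves Eq.~(\ref{tight0}).

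Since $s_jU_j=XV_j$, Eqs.~(\ref{count}) and (\ref{tight0}) and H\"older's inequality imply, for each $s>0$,
\begin{equation}
\lim_{\Lambda\to\infty}\limsup\frac1n\E\sum_{j:\,s_j>s}\langle U_j,QU_j\rangle=0. \label{tight}
\end{equation}

\subsection{Dyson Equations for One and Two Resolvents}

Fix an even $\varphi\in C_c^\infty(\mathbb R)$ with $0\le\varphi\le1$, and put $O=\Op(\varphi)$. To handle two resolvents at once, we tensor all matrices with $\mathbb C^2$. For $t,t'>0$ and real $|\theta|<\frac12\min(t,t')$, let
\begin{gather*}
D_1=\begin{pmatrix}t&\theta O\\ \theta O&t'\end{pmatrix},\quad D_2=\begin{pmatrix}t&0\\0&t'\end{pmatrix},\quad H=\begin{pmatrix}0&X\\X^T&0\end{pmatrix},\\
G_1=(D_1+XD_2^{-1}X^T)^{-1},\qquad G_2=(D_2+X^TD_1^{-1}X)^{-1}.
\end{gather*}
Constants may now depend on $t,t',\varphi$. The $G_\alpha$ are the diagonal blocks of the uniformly bounded matrix $(D_1\oplus D_2+iH)^{-1}$.

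A tilde will indicate that $X$ is replaced by $Z$, and $O$ by its block-diagonal part. The leftover indices form a separate block, on which the equations below hold trivially. Since $\sum_l|l|\,|O(x,x+l)|^2\le c$, we have $\|O-\tilde O\|_2^2\le cN/n\le c\epsilon^5$. The resolvent identity gives
\begin{equation}
\E\|G_\alpha-\tilde G_\alpha\|_\circ\le c\left(\|X-Z\|_*+\|O-\tilde O\|_2\right). \label{compare}
\end{equation}

We treat the block model by the row-removal method of Marchenko and Pastur~\cite{MP}. Let $\bar G_\alpha=\E\tilde G_\alpha$, and let $d_1$ be the repeated block of $\tilde D_1$. Let $Z_1=(Y_1,\dots,Y_N)$ be the first block row, and $\tilde G_2'$ the matrix $\tilde G_2$ computed without that row. The Woodbury identity gives
\begin{equation}
(\tilde G_1)_{11}=(d_1+Z_1\tilde G_2'Z_1^T)^{-1}. \label{schur}
\end{equation}
The map $\Phi(S)=\E Z_1SZ_1^T=\sum_i\E YS_{ii}Y^T$ multiplies trace norms by at most $c_\epsilon/N$. For deterministic $S$,
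\[
\E\|Z_1SZ_1^T-\Phi(S)\|_\HS^2\le c_\epsilon\|S\|^2/N.
\]
To see this, note that the $N$ diagonal terms are independent and of size $c_\epsilon\|S\|/N$. The terms $Y_iS_{ii'}Y_{i'}^T$ with distinct unordered pairs $\{i,i'\}$ are orthogonal in $L^2$, and $\sum_{i'}\|Y_iS_{ii'}\|_\HS^2\le c_\epsilon\|S\|^2/N$.

Removing or resampling one block row changes $\tilde G_2$ by at most $c_\epsilon$ in trace norm, because $\|Z_1\|_\HS^2\le c_\epsilon$. The Efron--Stein inequality therefore gives $\E\|\Phi(\tilde G_2')-\Phi(\bar G_2)\|_\HS^2\le c_\epsilon/N$. By Eq.~(\ref{schur}), each diagonal block of $\bar G_1$ is within $c_\epsilon N^{-1/2}$ of $(d_1+\Phi(\bar G_2))^{-1}$ in Hilbert--Schmidt norm.

By exchangeability, all off-diagonal blocks of $\bar G_1$ equal one matrix $\Omega$. Moreover,
\[
0\le\tilde D_1^{-1}-\bar G_1\le\tilde D_1^{-1}\,\E(ZD_2^{-1}Z^T)\,\tilde D_1^{-1},
\]
and the right side is block diagonal with identical blocks of trace at most $c_\epsilon$. Compress this inequality to one block, and then to the vectors that are constant in the block index. Comparing the two gives $(N-1)\Tr|\Omega|\le c_\epsilon$. So the whole off-diagonal part has trace norm at most $c_\epsilon$, and
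\[
\|\bar G_1-(\tilde D_1+\E Z\bar G_2Z^T)^{-1}\|_\circ\le c_\epsilon n^{-1/2}.
\]
We now let $\epsilon\to0$ sufficiently slowly. Equations~(\ref{holder}) and (\ref{self}) give
\begin{equation}
\|\bar G_1-\Op(S_b)^{-1}\|_\circ\to0,\qquad S_b=\begin{pmatrix}t&\theta\varphi\\\theta\varphi&t'\end{pmatrix}+K_b\hat{\bar G}_2. \label{approx}
\end{equation}
The same argument applies to $\bar G_2$, with rows and columns exchanged.

Along a subsequence, the $2\times2$ matrix functions $\hat{\bar G}_\alpha$ converge weakly to some $g_\alpha$. By Eq.~(\ref{compare}), these are also the limits of $\E\hat G_\alpha$. The operator Jensen inequality gives
\[
\big(\widehat{\Op(S_b)}\big)^{-1}\le\widehat{\Op(S_b)^{-1}}\le\widehat{\Op(S_b^{-1})}.
\]
By Eq.~(\ref{compact}) and the Fej\'er bound, both outer terms converge in $L^1_{\rm loc}$ to $(\lim S_b)^{-1}$. We conclude that
\begin{equation}
g_1^{-1}=\begin{pmatrix}t&\theta\varphi\\\theta\varphi&t'\end{pmatrix}+Kg_2,\qquad g_2^{-1}=\begin{pmatrix}t&0\\0&t'\end{pmatrix}+Kg_1. \label{matrix}
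\end{equation}

At $\theta=0$, the upper diagonal entries $v_1,v_2>0$ solve the quadratic vector equation~\cite{AEK}
\begin{equation}
tv_1+v_1Kv_2=1,\qquad tv_2+v_2Kv_1=1. \label{qve}
\end{equation}
Our kernel is singular and our domain is unbounded, so we check uniqueness directly. Any positive solution obeys $(t+\Sigma/t)^{-1}\le v_\alpha\le1/t$. For a second solution $v'_\alpha$, put $\Delta_\alpha=\ln(v_\alpha/v'_\alpha)$, so that $|\Delta_\alpha|\le\ln(1+\Sigma/t^2)$. Multiply the differences of the equations by $\Delta_\alpha$ and integrate:
\begin{multline*}
t\sum_\alpha\int(v_\alpha-v'_\alpha)\Delta_\alpha\,dk\\
+\iint K(k,q)\,[v_1(k)v_2(q)-v'_1(k)v'_2(q)]\,[\Delta_1(k)+\Delta_2(q)]\,dk\,dq=0.
\end{multline*}
The integrals converge absolutely, because $v_1Kv_2$ and its analogues are at most $\min(1,\Sigma/t^2)$ and $4a>1$. Every integrand is nonnegative, and hence $v_\alpha=v'_\alpha$.

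Uniqueness shows that $v_1=v_2=v(k;t)$, that $v$ is even in $k$, and that no subsequence was needed. The equation is invariant under $v(k;t)\mapsto\lambda^{-a}v(\lambda k;\lambda^{-a}t)$. Therefore
\begin{equation}
v(k;t)=|k|^a\,u(|k|^at), \label{scaling}
\end{equation}
where $u$ is the unique positive solution of Eq.~(\ref{u}).

The function $v$ is continuous for $k\ne0$ and is the weak limit of $\E\langle e_k,t(t^2+XX^T)^{-1}e_k\rangle$. Averaging near $|k|=1$ and using Helly's principle shows that $u(t)=\int\nu(ds)/(t+is)$ for an even measure $\nu$. Its mass is one, since $tu(t)\to1$ as $t\to\infty$. By Vitali's theorem, the convergence to Eq.~(\ref{scaling}) extends to $\re t>0$.

Finally, let $\mathsf O=O\oplus0$, and let $e_k^\alpha$ be $e_k$ placed in the $\alpha$-th summand of $\mathbb C^L\oplus\mathbb C^L$. Along a subsequence, the weak limits
\[
\Pi_\alpha(k;t,t')=\lim\E\langle e_k^\alpha,(t+iH)^{-1}\,\mathsf O\,(t'-iH)^{-1}e_k^\alpha\rangle
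\]
exist and are analytic for all $\re t,\re t'>0$, by Montel's theorem. For real $t,t'$, expand $G_\alpha$ in $\theta$ with a uniform operator-norm remainder. Conjugation by $1\oplus(-1)$ reverses the sign of $H$, so the $(1,2)$ entries of $g_1$ and $g_2$ are $-\theta\Pi_1+O(\theta^2)$ and $+\theta\Pi_2+O(\theta^2)$. Since $K(k,\cdot)$ is integrable, we may expand Eq.~(\ref{matrix}) to first order and obtain
\begin{equation}
\Pi_1=v(t)v(t')\,(\varphi+K\Pi_2),\qquad\Pi_2=v(t)v(t')\,K\Pi_1. \label{two}
\end{equation}
By analyticity, this holds for all $\re t,\re t'>0$.

\subsection{Solution of the Scale-Invariant Equation}

Write Eq.~(\ref{u}) as $1/u=t+F$, and note that $\int_0^\infty w\,dq=u_0^{-2}$. For $t>0$, the integral representation shows that $tu(t)$ is nondecreasing and $u(t)/t$ is nonincreasing. Thus $u(q^at)\ge\min(q^a,q^{-a})u(t)$ and $F\ge cu$. It follows that $u$ and $F$ are bounded and that $u(t)\ge1/(t+c)$.

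We show that $u(t)\to u_0$ as $t\downarrow0$. Let $u_-\le u_+$ be the lower and upper limits, both positive. The rescalings $x\mapsto u(tx)$ are locally equicontinuous on $(0,\infty)$. Any limit $\tilde u$ as $t\downarrow0$ takes values in $[u_-,u_+]$ and satisfies $1/\tilde u(1)=\int w(q)\tilde u(q^a)dq$. A limit with $\tilde u(1)=u_-$ gives $u_-u_+\ge u_0^2$. A limit with $\tilde u(1)=u_+$ gives $u_-u_+\le u_0^2$, with equality only if $\tilde u\equiv u_-$. Hence $u_-=u_+=u_0$.

Next we continue $F$ beyond the imaginary axis. We have $|u(te^{i\phi})|\le u(t)/\cos\phi$ for $|\phi|<\pi/2$, and $w$ is analytic in $\re q>0$. Rotating the contour by any $|\psi|<\pi/2$ gives
\[
F(t)=\int_0^\infty w(qe^{-i\psi})\,u(q^ae^{-ia\psi}t)\,e^{-i\psi}dq.
\]
Therefore $F$ is analytic in $|\arg t|<(1+a)\pi/2$ and bounded in closed subsectors. By Montel's theorem, $F\to1/u_0$ as $t\to0$, uniformly in these subsectors.

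For $s>0$,
\[
\re F(\delta+is)=\int\nu(ds')\int_0^\infty\frac{w(q)\,\delta q^a\,dq}{\delta^2q^{2a}+(sq^a+s')^2}.
\]
For each $s'<0$, the inner integral has a positive limit as $\delta\downarrow0$. The even measure $\nu$ has no atom at zero, because $u$ is bounded. Fatou's lemma thus gives $\re F(is)>0$, so $t+F(t)$ does not vanish on the imaginary axis. Consequently $u$ is continuous on $\re t\ge0$, and $|u(t)|\asymp(1+|t|)^{-1}$ there.

The measure $\nu$ therefore has the positive density $\nu(s)=\re u(is)/\pi$, which is analytic for $s\ne0$. Cauchy's estimates for $F$ give
\begin{equation}
\nu(0)=u_0/\pi,\qquad s\nu'(s),\ s^2\nu''(s)\ \text{are bounded and tend to $0$ as }s\downarrow0. \label{small}
\end{equation}
The real part of Eq.~(\ref{u}) on the imaginary axis reads
\[
\nu(s)=|u(is)|^2\int_0^\infty w(q)\nu(q^as)\,dq=|u(is)|^2\,\frac{2}{a\,s^{1+1/a}}\int_0^\infty\frac{x^{1/a}\nu(x)\,dx}{[1+(x/s)^{2/a}]^{1/2+a}}.
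\]
The first form gives $\nu\le cs^{-2}$. Inserting this bound again gives $\nu\le cs^{-4}$, since $\int w(q)q^{-2a}dq<\infty$. As $1/a<3$, the number $\gamma$ is finite. Monotone convergence in the second form yields
\begin{equation}
\nu(s)\sim\frac{\pi\gamma}a\,s^{-3-1/a}\qquad(s\to\infty). \label{large}
\end{equation}

\subsection{From Spectral Averages to Individual Components}

Define the density of singular values and the momentum average of $\varphi$ at the singular value $s$ by
\[
\mathcal D(s)=\frac1\pi\int|k|^a\nu(|k|^as)\,dk=\frac\gamma a\,s^{-1-1/a},\qquad
\bar\varphi(s)=\frac1{\pi\mathcal D(s)}\int\varphi(k)|k|^a\nu(|k|^as)\,dk.
\]
Put $O_j=\langle U_j,OU_j\rangle$. The quantity $n^{-1}\sum_jO_j\,t/(t^2+s_j^2)$ has expectation tending to $\int\varphi v\,dk/2\pi$. With $Z$ in place of $X$, its variance is at most $c_\epsilon N/n^2$, by the Efron--Stein inequality over block columns. Equations~(\ref{dual}) and (\ref{compare}) then give convergence in mean for $X$.

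The functions $t/(t^2+s^2)$ span a dense subspace of $C_0[0,\infty)$. Hence, for $f\in C_c(0,\infty)$, we have in mean
\begin{equation}
\frac1n\sum_jO_jf(s_j)\to\int_0^\infty f\bar\varphi\,\mathcal D\,ds,\qquad\frac1n\sum_jf(s_j)\to\int_0^\infty f\,\mathcal D\,ds. \label{first}
\end{equation}
The second limit follows from the first by letting $\varphi\uparrow1$ and using Eq.~(\ref{tight}). With Eq.~(\ref{count}), it gives $\mathcal N(s)/n\to\gamma s^{-1/a}$, and so
\begin{equation}
\max_{n<j\le2n}|s_j-(\gamma n/j)^a|\to0\quad\text{in probability}. \label{loc}
\end{equation}

It remains to show that $O_j$ does not fluctuate from one component to the next. We prove
\begin{equation}
\limsup\frac1n\E\sum_jO_j^2\le\int_0^\infty\bar\varphi^2\,\mathcal D\,ds \label{second}
\end{equation}
by the time-averaging idea that underlies quantum ergodicity and Mazur's bound~\cite{Shnirelman,Mazur}. It suffices to work along a subsequence on which the $\Pi_\alpha$ exist.

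Let $t=\delta+i\omega$ and $\mathcal G=(t+iH)^{-1}$. The eigenvalues $\varepsilon_\mu$ of $H$ are $\pm s_j$, with eigenvectors $(U_j,\pm V_j)/\sqrt2$. In this basis,
\begin{equation}
\frac\delta\pi\int\Tr(\mathsf O\mathcal G\mathsf O\mathcal G^*)\,d\omega=\sum_{\mu,\mu'}\frac{4\delta^2|\mathsf O_{\mu\mu'}|^2}{4\delta^2+(\varepsilon_\mu-\varepsilon_{\mu'})^2}\ge\frac12\sum_jO_j^2. \label{mazur}
\end{equation}
At fixed $\delta$ and $\omega$, the nonnegative quantity $(\delta/\pi)\E\tau(\mathsf O\mathcal G\mathsf O\mathcal G^*)$ tends to
\[
I_\delta(\omega)=\frac\delta\pi\int\varphi\,\Pi_1(k;t,\bar t)\,\frac{dk}{2\pi}.
\]
We have $\delta\mathcal G\mathcal G^*=\re\mathcal G$, $0\le\mathsf O\le1$, and $\delta\,\tau(\mathcal G\mathsf O\mathcal G^*)=\tau(\mathsf O\,\re\mathcal G)$. In the limit these imply
\begin{equation}
0\le\delta\Pi_\alpha\le\re v,\qquad\delta\int(\Pi_1+\Pi_2)\,dk\le\int\varphi\,\re v\,dk. \label{ward}
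\end{equation}

Fix $\omega\ne0$ and let $\delta\downarrow0$. Then $v(k;t)\to v(k;i\omega)$ boundedly. The real part $\chi(k)=\pi|k|^a\nu(|k|^a\omega)$ of this limit is positive and integrable, and it satisfies $\chi=|v|^2K\chi$. By Eq.~(\ref{ward}), any weak limit point of $\delta\Pi_\alpha$ has the form $\chi\psi_\alpha$ with $0\le\psi_\alpha\le1$. Equation~(\ref{two}) becomes
\begin{equation}
\psi_1=\frac{K(\chi\psi_2)}{K\chi},\qquad\psi_2=\frac{K(\chi\psi_1)}{K\chi}. \label{harm}
\end{equation}

The measure $K(k,q)\chi(k)\chi(q)\,dk\,dq$ has a positive density. Its mass $\int\chi^2/|v|^2dk$ is finite, since $\chi\le|v|$ everywhere and $|v|\asymp1$ for $|k|\ge1$. With respect to this measure, Eq.~(\ref{harm}) says that $\psi_1(k)$ and $\psi_2(q)$ are conditional expectations of each other. Thus $[\psi_1(k)-\psi_2(q)]^2$ has integral zero, and both functions equal the same constant. The second inequality in Eq.~(\ref{ward}) bounds this constant by $\bar\varphi(|\omega|)/2$. We arrive at
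\[
\limsup_{\delta\downarrow0}I_\delta(\omega)\le\tfrac14\,\bar\varphi(|\omega|)^2\,\mathcal D(|\omega|).
\]

We may integrate this over $\omega$. Indeed, $(\delta/\pi)\E\tau(\mathsf O\mathcal G\mathsf O\mathcal G^*)$ is bounded by $\pi^{-1}\E\tau(\mathsf O\,\re\mathcal G)$. This majorant converges pointwise in both successive limits. Its $\omega$-integral equals $\int\varphi\,dk/2\pi$ before and after each of them. The generalized Fatou lemma, applied twice to Eq.~(\ref{mazur}), proves Eq.~(\ref{second}).

Equations~(\ref{first}) and (\ref{second}) give, for $f\in C_c(0,\infty)$,
\[
\limsup\frac1n\E\sum_j[O_j-f(s_j)]^2\le\int_0^\infty(\bar\varphi-f)^2\,\mathcal D\,ds.
\]
Since $\bar\varphi\le1$ and $\int\bar\varphi\mathcal D\,ds<\infty$, the right side is arbitrarily small when $f$ is a suitable cutoff of $\bar\varphi$.

Now let $j$ be uniformly distributed in $(n,2n]$. The measure $\mu_j(dk)=n|\langle e_k,U_j\rangle|^2dk/2\pi$ is an even probability measure, and
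\[
O_j=\int\varphi\,d\mu_j,\qquad R_j(l)=\int e^{ikl/b}\mu_j(dk),\qquad\bar\varphi\big((\gamma n/j)^a\big)=\int\varphi(jp/n)P(p)\,dp.
\]
With Eq.~(\ref{loc}), we have shown that $\int\varphi\,d\mu_j-\int\varphi(jp/n)P(p)dp\to0$ in probability for every $\varphi$. For $p$ distributed according to $P$, the laws of $zp$ with $1\le z\le2$ form a compact family of probability measures. Hence the L\'evy distance between $\mu_j$ and the law of $jp/n$ tends to zero in probability. The same then holds for the difference of their Fourier transforms, uniformly on bounded sets. Both transforms are bounded by one, and Eq.~(\ref{main}) follows.

\subsection{Asymptotic Forms and Mellin Transformation}

Equations~(\ref{Psi}), (\ref{small}), and (\ref{large}) give
\begin{equation}
P(p)\sim\frac{au_0\gamma^a}{\pi^2}|p|^{a}\quad(p\to0),\qquad P(p)\sim\gamma^{-2a}|p|^{-1-2a}\quad(|p|\to\infty). \label{Pasym}
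\end{equation}
We use the formula
\[
\int_0^\infty x^{-1-\alpha}(1-\cos x)\,dx=\frac\pi{2\Gamma(1+\alpha)\sin(\pi\alpha/2)}\qquad(0<\alpha<2).
\]
In $1-\Psi(r)=2\int_0^\infty P(p)(1-\cos pr)dp$, substitute $p=x/r$ and let $r\downarrow0$. Dominated convergence and the case $\alpha=2a$ give the first relation in Eq.~(\ref{asym}).

For large $r$, two integrations by parts give
\[
\Psi(r)=\frac2{r^2}\int_0^\infty P''(p)(1-\cos pr)\,dp.
\]
By Eq.~(\ref{small}), $|P''|\le cp^{a-2}$, and the small-$p$ form in Eq.~(\ref{Pasym}) may be differentiated twice. The same substitution and the case $\alpha=1-a$ give the second relation. The constants are those of Eq.~(\ref{const}), and the proof of the theorem is complete.

We can now write down the Mellin transform. By Eq.~(\ref{asym}), it converges absolutely for $0<\re\zeta<11/8$, and
\begin{equation}
\tilde\Psi(\zeta)=\int_0^\infty r^{\zeta-1}\Psi(r)\,dr=\frac{\Gamma(\zeta)}\pi\cos\frac{\pi\zeta}2\;\gamma^{\zeta-1}\int_{-\infty}^\infty|s|^{(1-\zeta)/a}\nu(s)\,ds. \label{mellin}
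\end{equation}
For $0<\zeta<1$ this follows by transforming the cosine in Eq.~(\ref{Psi}). The exchange of integrals is allowed because the truncated integrals $\int_0^{r_1}r^{\zeta-1}\cos(pr)dr$ are bounded by $c|p|^{-\zeta}$. Analyticity gives the rest of the strip.

At $\zeta=\eta$ the moment of $\nu$ is explicit. Monotone convergence and Eq.~(\ref{u}) give
\[
\int s^2\nu(s)\,ds=\lim_{t\to\infty}t^2[1-tu(t)]=\lim_{t\to\infty}tF(t)=\Sigma_1.
\]
In terms of $z=j/L$, Eq.~(\ref{loc}) reads $\lambda_j/L\simeq\lambda(z)=\kappa(\gamma/z)^{1-\eta}$, with the exponent found in Ref.~\cite{Imura}. Combining Eqs.~(\ref{K}) and (\ref{mellin}), we obtain the identity
\begin{equation}
\int_0^\infty dz\,\lambda(z)\,\Psi(zl)=\frac A{l^{\eta}}\qquad(l>0). \label{csvd}
\end{equation}
The continuous SVD thus reproduces the critical correlator with its exact amplitude.

\section{Discussion}

Let us compare these results with the two earlier pictures. The scaling hypothesis of Ref.~\cite{Matsueda2} is confirmed: the component at $z$ depends on $l$ only through $zl$, and a Mellin transformation relates it to the spin correlator. The proposed form $e^{-zl}/(zl)^{\eta'}$, however, is positive and decays exponentially, whereas $\Psi$ is negative at long distance and decays algebraically. No choice of $\eta'$, of the unit of $z$, or of a positive weight depending on $z$ removes this difference. The length $1/z$ marks a crossover between two power laws, and $\Psi$ has no finite exponential correlation length.

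The Mellin transform shows the same difference. The exponential ansatz gives $\Gamma(\zeta-\eta')$, which diverges at $\zeta=\eta=\eta'$ and has no singularity further to the right. The exact transform is finite at $\zeta=\eta$, vanishes at $\zeta=1$, and diverges at $\zeta=11/8$. The zero is the sum rule $\int_0^\infty\Psi\,dr=0$.

The plane-wave picture would give $\Psi(r)=\cos\pi r$, with all weight at $p=\pm\pi$. In fact $P$ is a positive density on all nonzero momenta. Replacing the density matrix by its mean therefore gives the right exponent for the eigenvalues but the wrong eigenvectors.

The two ends of $P$ have simple interpretations. At large momentum, a component inherits the tail $|p|^{-7/4}$ of the spin structure factor. At small momentum, it is orthogonal to the earlier components, which have already taken most of the long-wavelength weight. This depletion $|p|^{3/8}$ produces the anticorrelation. By lattice symmetry the theorem also holds for $V_j$. The two-dimensional layer $U_j(x)V_j(y)$ thus has the correlator $\Psi(zl_1)\Psi(zl_2)$, which is not rotationally invariant even in the scaling limit.

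We should also state the limits of the result. It concerns a window in the infinite-volume critical state, and it allows a vanishing fraction of exceptional indices. We obtain no rate of convergence. The tail in Eq.~(\ref{asym}) is a property of the limiting function, so the limit in Eq.~(\ref{main}) is taken before $r\to\infty$. The number $\gamma$ is determined by Eq.~(\ref{u}), but we have no closed form for it. It cancels from $c_0c_\infty^2$, which is explicit.

\section{Summary}

We proved that, for $1\ll j\ll L$, almost every SVD component of a critical Ising snapshot has the correlator $\Psi(jl/L)$. The function $\Psi$ follows from the parameter-free Eq.~(\ref{u}). It has the short-distance exponent $1-\eta=3/4$ and a negative tail with the exponent $(3-\eta)/2=11/8$. This replaces the exponential ansatz of the continuous SVD by an exact form, for which the Mellin representation of the spin correlator holds without a regulator. The corresponding function in the near-critical regime, where a second length enters, remains to be determined.

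\end{document}
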